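\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{Defi}[theo]{Definition}
\newtheorem{conj}[theo]{Conjecture}
\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}

\begin{document}
\title{Complete intersections of arbitrary coniveau\\ and effective cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{Introduction}
This paper has two purposes. The first is to reduce the generalized Hodge conjecture for complete intersections, in every coniveau, to the bigness of an explicit cycle class. This extends a theorem of Voisin \cite{voi} for coniveau $2$, and our hypothesis is moreover necessary if the Lefschetz standard conjecture holds. The second is to prove the inequality for effective cycles on which the reduction rests. It is unconditional and valid on any smooth projective variety.

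We work over $\mathbb{C}$. A rational Hodge structure $L$ has coniveau $\geq c$ if $L^{a,b}=0$ whenever $\min(a,b)<c$. A subspace of $H^k(X,\mathbb{Q})$, with $X$ smooth and projective, is {\it supported in codimension $c$} if it vanishes outside a closed algebraic subset of codimension $\geq c$.

\begin{conj}\label{GHC} (Grothendieck \cite{gro}) Every sub-Hodge structure of $H^k(X,\mathbb{Q})$ of coniveau $\geq c$ is supported in codimension $c$.
\end{conj}

Let $X\subset\mathbb{P}^n$ be a smooth complete intersection of multidegree $2\leq d_1\leq\ldots\leq d_r$. Write $m=n-r$ for its dimension and $d=d_1\cdots d_r$ for its degree, and let $1\leq c\leq m/2$. By Griffiths' theory of residues (see \cite[Theorem 0.3]{voi}), $H^m(X,\mathbb{Q})$ has coniveau $\geq c$ exactly when
\begin{equation}\label{range}
n\geq\sum_id_i+(c-1)d_r.
\end{equation}
In this range $H^m(X,\mathbb{Q})$ should thus be supported in codimension $c$. This is true for $c=1$, and more generally when $CH_i(X)_{hom,\mathbb{Q}}=0$ for $i<c$. Such vanishing theorems are proved in \cite{elv}, \cite{otw}, \cite{otw2}. For hypersurfaces and $c=2$ they require $n\geq d^2/4+O(d)$, whereas (\ref{range}) reads $n\geq 2d$.

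Voisin proposed an approach through cones of cycles. A class in the real span of the cohomology classes of subvarieties of given dimension is {\it effective} if it is a nonnegative combination of such classes. It is {\it pseudo-effective} if it lies in the closure of the effective cone, and {\it big} if it lies in its interior. Powers of an ample class are big, and so is the sum of a big class and an effective class. For general $X$, let $F$ be the variety of lines of $X$. Let $F_G\subset F$ consist of the lines contained in a general hypersurface of degree $n-\sum_id_i-1$; it has dimension $m-2$.

\begin{theo}\label{voisin} (Voisin \cite[Theorem 0.8]{voi}) If $n\geq\sum_id_i+d_r$ and $[F_G]$ is big on $F$, then $H^m(X,\mathbb{Q})$ is supported in codimension $2$.
\end{theo}

Her argument has since been developed in several directions. Fu \cite{fu} showed, assuming the Lefschetz standard conjecture, that the classes of degree $k$ killed by a big class of dimension $k$ are supported on a divisor. Debarre, Jiang and Voisin \cite{djv} deduced the coniveau $1$ case of conjecture \ref{GHC}, for varieties without holomorphic forms, from a conjecture on classes of positive currents. Lehmann and Ottem \cite{lo} proved that a big diagonal forces $H^{k,0}=0$ for $k>0$, and that it does not force $H^{2,1}=0$. In each of these results, as in theorem \ref{voisin}, positivity gains one unit of coniveau.

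Our main result applies to every $c$. Let $h$ be the hyperplane class of $X$, and let $h_1,h_2$ be its pull-backs to $X\times X$. In $H^{2m}(X\times X,\mathbb{R})$, put
$$\pi=\frac1d\sum_{i=0}^mh_1^ih_2^{m-i},\qquad\delta=[\Delta_X]-\pi,\qquad\theta_c=h_1^ch_2^c(h_1+h_2)^{m-2c},$$
so that $\delta$ is the projector onto $H^m(X)_{prim}$, and define
$$\xi_{c,N}=\pi+(d-1)^m\delta+N\theta_c.$$

\begin{theo}\label{main} Let $X$ be a smooth complete intersection and $1\leq c\leq m/2$.

1) If $\xi_{c,N}$ is big for some $N$, then $H^m(X,\mathbb{Q})$ is supported in codimension $c$.

2) Conversely, $\xi_{c,N}$ is big for large $N$ under either of the following assumptions:
\begin{itemize}
\item[(a)] $CH_i(X)_{hom,\mathbb{Q}}=0$ for $i<c$;
\item[(b)] $H^m(X,\mathbb{Q})$ is supported in codimension $c$, and the Lefschetz standard conjecture holds.
\end{itemize}
\end{theo}

The evidence given in \cite{voi} for the bigness of $[F_G]$ is an infinitesimal positivity property, namely that $F_G$ is very moving. Here is its counterpart in all coniveaux, proved in section \ref{secforms}.

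\begin{theo}\label{forms} The inequality (\ref{range}) holds if and only if $N\theta_c+\delta$ is represented by a strongly positive form for large $N$. In that case, $\xi_{c,N}$ is represented by a strictly strongly positive form for large $N$.
\end{theo}

For $c=2$, we also replace the hypothesis of theorem \ref{voisin} by a weaker one which admits a converse. Let $p:P\rightarrow F$, $q:P\rightarrow X$ be the universal line. For a class $v$ of type $(a,b)$ and degree $k=a+b$, write
$$\varepsilon(v)=\iota^{a-b}(-1)^{k(k-1)/2},\qquad\iota=\sqrt{-1}.$$
Given a nonzero class $\alpha\in H^m(X,\mathbb{C})_{prim}$ of pure Hodge type, set
$$\eta=p_*q^*\alpha,\qquad\zeta=pr_1^*\eta-pr_2^*\eta,\qquad\gamma=\varepsilon(\eta)\,\zeta\overline{\zeta}\in H^{2m-4}(F\times F,\mathbb{R}).$$

\begin{theo}\label{two} Let $X$ be very general, with $m\geq4$ and $n\geq\sum_id_i+d_r$. Consider the condition
\begin{itemize}
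\item[$(*)$] $\int_\Gamma\gamma<0$ for some subvariety $\Gamma\subset F\times F$ of dimension $m-2$.
\end{itemize}
If $(*)$ holds, then $H^m(X,\mathbb{Q})$ is supported in codimension $2$. Condition $(*)$ holds if $[F_G]$ is big. It also holds under either of the assumptions (a), (b) of theorem \ref{main} with $c=2$.
\end{theo}

For example, by \cite{otw2}, $(*)$ holds for intersections of $r\geq3$ quadrics in the whole range $n\geq2r+2$. The bigness of $[F_G]$ is obtained in \cite{voi} only for $2n\geq5r+2$.

Theorem \ref{main}, 1) does not come from iterating the proof of theorem \ref{voisin}. From the second step on, one meets classes whose degree exceeds the dimension of the variety carrying them. The Hodge-Riemann relations apply to these only after inverting the Lefschetz operator, and this inverse is not known to respect supports. We get around the difficulty in section \ref{secineq} by studying how Hodge norms vary with the polarization. The outcome is the following inequality.

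\begin{theo}\label{ineq} Let $X$ be any smooth projective variety of dimension $m$, with an ample class $h$, and let $0\leq j<m/2$. Let $\alpha,\beta\in H^m(X,\mathbb{C})$ be orthogonal to all classes supported in codimension $j+1$. There is a constant $C$ such that every pseudo-effective class $\xi\in H^{2m}(X\times X,\mathbb{R})$ satisfies
$$\Big|\int_{X\times X}\xi\cdot pr_1^*\alpha\cdot pr_2^*\beta\Big|\leq C\sqrt{\lambda_j(\xi)\lambda_{m-j}(\xi)},\qquad\mbox{where }\ \lambda_i(\xi)=\int_{X\times X}\xi\, h_1^{m-i}h_2^i.$$
\end{theo}

For $\alpha$ of type $(m-j,j)$ and $\beta$ of type $(j,m-j)$, a bound of this shape follows from a pointwise Cauchy-Schwarz inequality, as in the work of Dinh \cite{dinh}. In theorem \ref{ineq} the Hodge types are arbitrary, and only the geometric coniveau matters. Theorems \ref{main} and \ref{two} are proved in section \ref{secappli}.

Let us state plainly what remains open. We do not prove that $\xi_{c,N}$ is big throughout the range (\ref{range}), and we do not obtain conjecture \ref{GHC} for new multidegrees. What we show is that, in every coniveau, it suffices to pass from the positive form of theorem \ref{forms} to the bigness of its class. Granted the Lefschetz standard conjecture, this is also necessary.

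\section{A positivity interpretation of the coniveau $c$ condition\label{secforms}}
A real $(k,k)$-form is {\it strongly positive} if at each point it lies in the convex cone generated by the forms $\iota^{k^2}w\wedge\overline{w}$, where $w$ is a product of $k$ forms of type $(1,0)$ (see \cite[III.1]{dem}). It is {\it strictly} strongly positive if it lies everywhere in the interior of this cone, as do the powers of a K\"ahler form.

Choose a K\"ahler form in the class $h$, with pull-backs $\omega_1,\omega_2$ to $X\times X$. Then $\theta_c$ is represented by $\Theta=\omega_1^c\omega_2^c(\omega_1+\omega_2)^{m-2c}$. At a point of $X\times X$, let $U_1,U_2$ be the spaces of $(1,0)$-covectors of the two factors, and let
$$W=\bigoplus_{c\leq i\leq m-c}{\textstyle\bigwedge^i}U_1\otimes{\textstyle\bigwedge^{m-i}}U_2\subset{\textstyle\bigwedge^m}(U_1\oplus U_2).$$
Denote by $\mathcal{W}$ the space of real $(m,m)$-covectors in the span of $W\wedge\overline{W}$.

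\begin{lemm}\label{interior} At each point, the strongly positive elements of $\mathcal{W}$ form a neighbourhood of $\Theta$ in $\mathcal{W}$.
\end{lemm}
{\bf Proof.} For $u=(u_1,\ldots,u_m)\in U_1^c\times U_2^c\times(U_1\oplus U_2)^{m-2c}$, put $w(u)=u_1\wedge\ldots\wedge u_m$. These vectors span $W$. Moreover $\Theta$ is a positive multiple of the integral of $\iota^{m^2}w(u)\wedge\overline{w(u)}$ against the Gaussian measure.

Suppose $\Theta$ is not interior to the convex cone generated by these forms in $\mathcal{W}$. Then some nonzero linear form on $\mathcal{W}$ is nonnegative on the cone and nonpositive on $\Theta$. We view it as a Hermitian form $\phi$ on $W$. The integral formula gives $\phi(w(u),w(u))=0$ for all $u$. The function $\phi(w(u),w(u'))$ is holomorphic in $u$, antiholomorphic in $u'$, and zero for $u=u'$. Hence it vanishes identically and $\phi=0$, a contradiction.
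\cqfd

{\bf Proof of theorem \ref{forms}.} Assume (\ref{range}). The class $\delta$ is real, of type $(m,m)$, and lies in $H^m(X)_{prim}\otimes H^m(X)_{prim}$. It is therefore represented by a real form $\Psi$ which is a sum of terms $pr_1^*\varphi\wedge pr_2^*\psi$, with $\varphi$ of type $(a,m-a)$, $\psi$ of type $(m-a,a)$ and $c\leq a\leq m-c$. Thus $\Psi$ lies in $\mathcal{W}$ at each point. By unitary invariance, the size of the neighbourhood in lemma \ref{interior} does not depend on the point. As $\Psi$ is bounded, $N\Theta+\Psi$ is strongly positive for large $N$. The assertion on $\xi_{c,N}$ follows, because for small $\epsilon>0$
\begin{equation}\label{pibig}
\pi-\epsilon(h_1+h_2)^m\ \mbox{ is a positive combination of the }h_1^ih_2^{m-i}.
\end{equation}

Conversely, let $\Phi$ be a strongly positive form representing $N\theta_c+\delta$, and let $a>m-c$. The form $\Phi\wedge\omega_1^a\wedge\omega_2^{m-a}$ is nonnegative with integral zero, so it vanishes. Writing $\Phi=\sum\iota^{m^2}w\wedge\overline{w}$ at a point, we see that each $w$ has zero component in $\bigwedge^{m-a}U_1\otimes\bigwedge^aU_2$. Hence $\Phi\wedge pr_1^*\varphi\wedge pr_2^*\overline{\varphi}=0$ for every form $\varphi$ of type $(a,m-a)$. If $\varphi$ represents a primitive class $\alpha$, integration gives $\int_X\alpha\overline{\alpha}=0$, so $\alpha=0$. Thus $H^m(X,\mathbb{Q})$ has coniveau $\geq c$, which is (\ref{range}).
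\cqfd

\section{An inequality on cones of effective cycles\label{secineq}}
In this section $X$ is any smooth projective variety of dimension $m$, and $h$ is an ample class. Ample classes are taken with rational coefficients. Auxiliary varieties have pure dimension but may be disconnected.

\begin{Defi} A class $\alpha\in H^*(X,\mathbb{C})$ {\rm vanishes in dimension $<s$} if $g^*\alpha=0$ for every morphism $g:Z\rightarrow X$ with $Z$ smooth projective of dimension $<s$.
\end{Defi}

The space of such classes is stable under conjugation and under the Hodge decomposition. By \cite[8.2.8]{del}, the classes supported in codimension $c$ are the sums of Gysin images of classes on smooth projective varieties of dimension $\leq m-c$. By Poincar\'e duality,
\begin{equation}\label{dual}
\begin{array}{c}
\alpha\mbox{ vanishes in dimension }<m-c+1\\
\Longleftrightarrow\ \alpha\mbox{ is orthogonal to all classes supported in codimension }c.
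\end{array}
\end{equation}

Let $Z$ be smooth projective of dimension $e$, with a K\"ahler class $\omega$. For $v\in H^k(Z,\mathbb{C})$, let $\|v\|_\omega$ be the $L^2$ norm of the harmonic representative of $v$, for a K\"ahler metric in the class $\omega$. Suppose $v$ has pure type, put $t=k-e$, and write its Lefschetz decomposition as
$$v=\sum_{i\geq\max(0,t)}\omega^iv_i,\qquad v_i\in H^{k-2i}(Z,\mathbb{C})_{prim}.$$
The Hodge-Riemann relations and Weil's formula for the Hodge star operator (see \cite[I, 6.3.2]{book}, \cite[1.2.31]{huy}) give
\begin{equation}\label{weil}
\|v\|^2_\omega=\sum_i\frac{i!}{(i-t)!}\,P_i,\qquad P_i:=\varepsilon(v_i)\int_Z\omega^{2i-t}v_i\overline{v_i}\geq0.
\end{equation}
In particular $\|v\|_\omega$ depends only on the class $\omega$, and does so continuously. When $k=e$ it is unchanged by rescaling $\omega$.

We will also use an elementary bound. Let $\alpha\in H^k(X,\mathbb{C})$. There is a constant $K$, depending only on $X,h,\alpha$, such that for every $g:Z\rightarrow X$ and every $\omega$ with $\omega-g^*h$ K\"ahler,
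\begin{equation}\label{trivial}
\|g^*\alpha\|^2_\omega\leq K\int_Z\omega^e.
\end{equation}
Indeed, fix a K\"ahler form $\omega_X$ in $h$ and a closed form $\varphi$ in $\alpha$. Represent $\omega$ by a K\"ahler form $\geq g^*\omega_X$. The differential of $g$ then has norm $\leq1$, so $|g^*\varphi|^2\leq K:=\sup_X|\varphi|^2$. Since harmonic forms minimize the $L^2$ norm, (\ref{trivial}) follows.

The main result of this section improves (\ref{trivial}) for classes which vanish in small dimension.

\begin{theo}\label{norm} Let $\alpha\in H^k(X,\mathbb{C})$ be a class of pure type which vanishes in dimension $<s$, where $s\geq1$. For each $e\geq s$ there is a constant $C_e$ with the following property. For every morphism $g:Z\rightarrow X$ with $Z$ smooth projective of dimension $e$, and every class $\omega$ on $Z$ with $\omega-g^*h$ ample,
$$\|g^*\alpha\|_\omega^2\leq C_e\int_Z(g^*h)^s\,\omega^{e-s}.$$
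\end{theo}

What matters is that $C_e$ is independent of $Z$, $g$ and $\omega$. We first draw the consequences.

\medskip
{\bf Proof of theorem \ref{ineq}.} By (\ref{dual}), $\alpha$ and $\beta$ vanish in dimension $<m-j$, and we may assume that they have pure type. By the Cauchy-Schwarz inequality and continuity, it is enough to treat $\xi=[\Gamma]$ with $\Gamma$ irreducible. Let $Z$ be a desingularization of $\Gamma$, with projections $g_1,g_2:Z\rightarrow X$. Choose an ample class $A$ on $Z$, and put
$$H_1=g_1^*h+A,\qquad H_2=g_2^*h+A,\qquad\mu_i=\int_ZH_1^{m-i}H_2^i>0,\qquad\tau=\mu_j/\mu_{j+1}.$$
The sequence $\tau^i\mu_i$ is log-concave by the Khovanskii-Teissier inequalities \cite[1.6]{laz}, and its terms of index $j$ and $j+1$ are equal. It is therefore nondecreasing for $i\leq j$ and nonincreasing for $i\geq j$.

Let $\omega=H_1+\tau H_2$. Both $\omega-g_1^*h$ and $\tau^{-1}\omega-g_2^*h$ are ample. Theorem \ref{norm} with $s=m-j$ gives, for a constant $C'$ independent of $Z$ and $A$,
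$$\|g_1^*\alpha\|^2_\omega\leq C'\int_ZH_1^{m-j}\omega^j=C'\sum_{i\leq j}\binom ji\tau^i\mu_i\leq2^jC'\tau^j\mu_j,$$
$$\|g_2^*\beta\|^2_\omega=\|g_2^*\beta\|^2_{\tau^{-1}\omega}\leq C'\sum_{i\leq j}\binom ji\tau^{-i}\mu_{m-i}\leq2^jC'\tau^{-j}\mu_{m-j}.$$
Hence
$$\Big|\int_Zg_1^*\alpha\cdot g_2^*\beta\Big|\leq\|g_1^*\alpha\|_\omega\|g_2^*\beta\|_\omega\leq2^jC'\sqrt{\mu_j\mu_{m-j}}.$$
When $A$ tends to $0$, $\mu_i$ tends to $\lambda_i([\Gamma])$, and the result follows.
\cqfd

Theorem \ref{norm} also gives a criterion for arbitrary sub-Hodge structures. It will not be needed later.

\begin{coro} Let $L\subset H^k(X,\mathbb{Q})$ be a sub-Hodge structure, with $2\leq2c\leq k\leq2m$. Let $\delta_L\in L\otimes H^{2m-k}(X,\mathbb{Q})$ be the Hodge class of a projector onto $L$. If $Nh_1^c(h_1+h_2)^{m-c}+\delta_L$ is pseudo-effective for some $N$, then $L$ is supported in codimension $c$.
\end{coro}
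{\bf Proof.} Let $\alpha\in H^{2m-k}(X,\mathbb{C})$ vanish in dimension $<s:=m-c+1$, and let $\beta\in H^k(X,\mathbb{C})$, both of pure type. With $Z$ as above and $\omega=g_1^*h+g_2^*h+A$, bound $g_1^*\alpha$ by theorem \ref{norm} and $g_2^*\beta$ by (\ref{trivial}). Letting $A$ tend to $0$, we get for every pseudo-effective $\xi$
$$\Big|\int\xi\cdot pr_1^*\alpha\cdot pr_2^*\beta\Big|^2\leq C\int\xi\,h_1^s(h_1+h_2)^{c-1}\cdot\int\xi\,(h_1+h_2)^m.$$
For the class in the statement, $\xi h_1^s=0$ for degree reasons. Also $h^c\alpha=0$, since $\alpha$ vanishes on complete intersections of codimension $c$. Thus $\int\delta_L\cdot pr_1^*\alpha\cdot pr_2^*\beta=0$ for all $\beta$, that is, $\alpha$ is orthogonal to $L$. We conclude by (\ref{dual}).
\cqfd

{\bf Proof of theorem \ref{norm}.} We compare the Hodge norm with an indefinite form whose variation is easy to compute. Keep the notation of (\ref{weil}). If $t<0$, put $Q_\omega(v)=0$. If $t\geq0$, the hard Lefschetz theorem gives a unique $w\in H^{e-t}(Z,\mathbb{C})$ with $\omega^tw=v$, and we put
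$$Q_\omega(v)=t!\,\varepsilon(w)\int_Z\omega^tw\overline{w}.$$
The next two lemmas hold for any class $v$ of pure type.

\begin{lemm}\label{compare} If $D'\subset Z$ is a smooth very ample divisor of class $M\omega$, then
$$Q_\omega(v)\leq\|v\|_\omega^2\leq Q_\omega(v)+\frac2M\|v_{\mid D'}\|_\omega^2.$$
\end{lemm}

\begin{lemm}\label{vary} Let $H$ be a nef class on $Z$, let $D\subset Z$ be a smooth ample divisor, and put $\omega_u=H+u[D]$ for $u>0$. Then
$$\frac{d}{du}Q_{\omega_u}(v)\leq\|v_{\mid D}\|^2_{\omega_u}.$$
\end{lemm}

Granting them, we argue by induction on $e$. For $e=s-1$ we have $g^*\alpha=0$. We start there with $C_{s-1}=0$, and read every term with coefficient $C_{s-1}$ as zero.

Let $e\geq s$, and put
$$v=g^*\alpha,\qquad H=g^*h,\qquad I=\int_ZH^s\omega^{e-s}.$$
Write $\omega=H+u_0[D]$ with $u_0>0$ rational and $D$ smooth and very ample. For rational $u\in(0,u_0]$, the induction hypothesis applied to $D\rightarrow X$ gives
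$$\|v_{\mid D}\|_{\omega_u}^2\leq C_{e-1}\int_Z[D]\,H^s\omega_u^{e-1-s}\leq\frac{C_{e-1}}{u_0}\,I,$$
because $\omega-\omega_u$ and $\omega-u_0[D]$ are nef. By continuity this holds for all real $u\in(0,u_0]$. We integrate the inequality of lemma \ref{vary} from $\epsilon$ to $u_0$, and use the first inequality of lemma \ref{compare} together with (\ref{trivial}). This gives
$$Q_\omega(v)\leq Q_{\omega_\epsilon}(v)+C_{e-1}I\leq K\int_Z\omega_\epsilon^e+C_{e-1}I.$$
As $\epsilon\rightarrow0$, the last integral tends to $\int_ZH^e\leq I$. Hence $Q_\omega(v)\leq(K+C_{e-1})I$.

Finally, choose a smooth very ample divisor $D'$ of class $M\omega$. The induction hypothesis applied to $D'\rightarrow X$ gives $\|v_{\mid D'}\|_\omega^2\leq MC_{e-1}I$. By the second inequality of lemma \ref{compare}, the theorem holds with $C_e=K+3C_{e-1}$.
\cqfd

{\bf Proof of lemma \ref{compare}.} By the Lefschetz hyperplane theorem, the Gysin map of $D'\subset Z$ is injective in degrees $\geq e$. The class $(\omega^{2i-t}v_i)_{\mid D'}$ has degree $\geq e$, and its Gysin image is $M\omega^{2i-t+1}v_i=0$, so it vanishes. For $i>t$, this says that $v_{i\mid D'}$ is primitive. For $i=t$, it says that the term $\omega^tv_t$ restricts to zero. Formula (\ref{weil}) on $D'$ therefore reads
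$$\|v_{\mid D'}\|_\omega^2=M\sum_{i>t}\frac{i!}{(i-t-1)!}\,P_i\geq M\sum_{i>t}\frac{i!}{(i-t)!}\,P_i.$$
If $t<0$, the last sum is $\|v\|_\omega^2$ and we are done.

If $t\geq0$, then $w=\sum_{i\geq t}\omega^{i-t}v_i$ and $\varepsilon(v_i)=(-1)^{i-t}\varepsilon(w)$. The Lefschetz decomposition is orthogonal, so $Q_\omega(v)=t!\sum_{i\geq t}(-1)^{i-t}P_i$. Thus
$$\|v\|_\omega^2-Q_\omega(v)=\sum_{i>t}\Big(\frac{i!}{(i-t)!}-(-1)^{i-t}\,t!\Big)P_i.$$
Since $t!\leq i!/(i-t)!$, the coefficient of $P_i$ lies between $0$ and $2\,i!/(i-t)!$. Both inequalities follow.
\cqfd

{\bf Proof of lemma \ref{vary}.} For $t\leq0$, $Q_{\omega_u}(v)$ is constant. Let $t\geq1$, and define $w=w(u)$ by $\omega_u^tw=v$. Differentiating this relation gives $\omega_u^t\,\frac{dw}{du}=-t\,\omega_u^{t-1}[D]\,w$. Therefore
$$\frac{d}{du}Q_{\omega_u}(v)=-t\cdot t!\;\varepsilon(w)\int_D\omega_u^{t-1}w\overline{w}.$$
Let $w_{\mid D}=\sum_{i\geq0}\omega_u^iw_i$ be the Lefschetz decomposition on $D$, and put
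$$P_i'=\varepsilon(w_i)\int_D\omega_u^{t-1+2i}w_i\overline{w_i}\geq0.$$
Then
$$\frac{d}{du}Q_{\omega_u}(v)=-t\cdot t!\sum_{i\geq0}(-1)^iP_i'\leq(t+1)!\sum_{i\geq1}P_i'.$$
Here we dropped the term $P_0'$, which occurs with a negative sign. It is the only one that $v_{\mid D}$ does not control. Indeed $\omega_u^tw_0=0$ on $D$, so $v_{\mid D}=\sum_{i\geq1}\omega_u^{t+i}w_i$, and (\ref{weil}) gives
$$\|v_{\mid D}\|_{\omega_u}^2=\sum_{i\geq1}\frac{(t+i)!}{(i-1)!}\,P_i'\geq(t+1)!\sum_{i\geq1}P_i'.$$
This proves the lemma.
\cqfd

\section{On the generalized Hodge conjecture for coniveau $c$ complete intersections\label{secappli}}
We return to a smooth complete intersection $X\subset\mathbb{P}^n$ of dimension $m$ and degree $d$, and to an integer $1\leq c\leq m/2$. Put $\pi_i=\frac1dh_1^ih_2^{m-i}$. The classes $\pi_0,\ldots,\pi_m,\delta$ are orthogonal idempotents for the composition of correspondences, with sum $[\Delta_X]$. For $\xi=a\delta+\sum_ib_i\pi_i$ we have $\lambda_i(\xi)=d\,b_i$. In this setting the constant of theorem \ref{ineq} can be made explicit.

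\begin{theo}\label{explicit} Assume that $H^m(X,\mathbb{Q})$ is not supported in codimension $c$. Then every effective class $\xi=a\delta+\sum_ib_i\pi_i$ satisfies
$$|a|\leq(d-1)^m\sqrt{b_{c-1}\,b_{m-c+1}}.$$
\end{theo}
{\bf Proof.} By (\ref{dual}), there is a nonzero class $\alpha\in H^m(X,\mathbb{C})$ of pure type which vanishes in dimension $<m-c+1$. It is primitive. This is automatic for odd $m$, and for even $m$ it holds because $h^{m/2}$ is supported in codimension $c$. Hence $\int_X\alpha\overline{\alpha}\neq0$, and
$$\int_{X\times X}\xi\cdot pr_1^*\alpha\cdot pr_2^*\overline{\alpha}=a\int_X\alpha\overline{\alpha}.$$
Theorem \ref{ineq} with $j=c-1$ and $\beta=\overline{\alpha}$ provides a constant $C>0$ such that
\begin{equation}\label{withC}
|a|\leq C\sqrt{b_{c-1}\,b_{m-c+1}}
\end{equation}
for all effective classes of this form.

We remove $C$ by iterating $\xi$. A composite of effective classes need not be effective, so we use the following form of Chow's moving lemma \cite{rob}. Truong \cite{tru} used the moving lemma for a similar purpose in the study of dynamical degrees.

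\begin{lemm}\label{moving} Let $\rho=(d-1)\pi-\delta$. If $\xi,\xi'\in H^{2m}(X\times X,\mathbb{R})$ are effective, so is $\xi'\circ\rho^{\circ m}\circ\xi$.
\end{lemm}

By this lemma, the class
$$(\xi\circ\rho^{\circ m})^{\circ\nu}\circ\xi=\pm a^{\nu+1}\delta+(d-1)^{m\nu}\sum_ib_i^{\nu+1}\pi_i$$
is effective for every $\nu\geq0$. Applying (\ref{withC}) to it, we get
$$|a|^{\nu+1}\leq C(d-1)^{m\nu}(b_{c-1}\,b_{m-c+1})^{(\nu+1)/2}.$$
It remains to take $(\nu+1)$-th roots and to let $\nu$ tend to infinity.
\cqfd

{\bf Proof of lemma \ref{moving}.} Let $\Gamma,\Gamma'$ be effective $m$-cycles on $X\times X$, and put
$$T(\Gamma,\Gamma')=\{(x,y,z)\in X^3:\ (x,y)\in|\Gamma|,\ (y,z)\in|\Gamma'|\}.$$
This set has dimension $\leq2m$. If it has dimension $\leq m$, then $\Gamma\times X$ and $X\times\Gamma'$ meet properly. In that case $[\Gamma']\circ[\Gamma]$ is the class of an effective cycle supported on the image of $T(\Gamma,\Gamma')$.

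Let $\Lambda\subset\mathbb{P}^n$ be a linear space of dimension $n-m-1$ disjoint from $X$. Projection from $\Lambda$ is a finite flat map $f:X\rightarrow\mathbb{P}^m$. The cycle $(f\times f)^*\Delta_{\mathbb{P}^m}$ has class $d\pi$. It equals $\Delta_X+R_\Lambda$, where $R_\Lambda$ is effective of class $\rho$ and has support finite over both factors. If $(y,y')\in|R_\Lambda|$, there are two possibilities:
\begin{itemize}
\item $y\neq y'$ and $\Lambda$ meets the line through $y$ and $y'$, which is a condition of codimension $m$ on $\Lambda$;
\item $y=y'$ and $f$ ramifies at $y$, that is, $\Lambda$ meets the embedded tangent space of $X$ at $y$, which is a condition of codimension $1$ on $\Lambda$.
\end{itemize}
By finiteness, $\dim T(\Gamma,R_\Lambda)\leq m$, so $\rho\circ[\Gamma]$ is the class of an effective cycle $\Gamma_\Lambda$ as above. The set $T(\Gamma_\Lambda,\Gamma')$ is contained in the image of
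$$\{((x,y),(y',z))\in|\Gamma|\times|\Gamma'|:\ (y,y')\in|R_\Lambda|\}.$$
The product $|\Gamma|\times|\Gamma'|$ has dimension $\leq 2m$, and its subset $\{y=y'\}$ is $T(\Gamma,\Gamma')$. Counting dimensions, we find that for general $\Lambda$
$$\dim T(\Gamma_\Lambda,\Gamma')\leq\max\big(m,\ \dim T(\Gamma,\Gamma')-1\big).$$
After $m$ such steps we obtain an effective cycle $\Gamma''$ of class $\rho^{\circ m}\circ[\Gamma]$ with $\dim T(\Gamma'',\Gamma')\leq m$. This proves the lemma.
\cqfd

For the converse statements we need two standard facts.

\begin{lemm}\label{support} Let $V$ be smooth projective of dimension $k\geq2c$, with an ample class $l$, and let $Y\subset V$ be closed of codimension $\geq c$. If $\kappa$ is the class of a $k$-cycle with real coefficients supported on $Y\times Y$, then $Nl_1^cl_2^c(l_1+l_2)^{k-2c}+\kappa$ is effective on $V\times V$ for large $N$.
\end{lemm}
{\bf Proof.} It suffices to treat $\kappa=-[\Gamma]$ with $\Gamma\subset Y\times Y$ irreducible. Enlarge $Y$ to a complete intersection of $c$ divisors whose classes are multiples of $l$. Then cut $Y\times Y$ by $k-2c$ general divisors containing $\Gamma$, whose classes are large multiples of $l_1+l_2$. The intersection is proper and has $\Gamma$ as a component.
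\cqfd

\begin{lemm}\label{diagonal} Under either assumption (a) or (b) of theorem \ref{main}, $\delta$ is the class of a $\mathbb{Q}$-cycle supported on $Y\times Y$, for some closed $Y\subset X$ of codimension $\geq c$.
\end{lemm}
{\bf Proof.} Under (b), this is \cite[Proposition 1.6 and Lemma 1.7]{voi2}. Under (a), the generalized decomposition of the diagonal \cite[II, Theorem 10.29]{book} gives
$$\Delta_X=Z_0+\ldots+Z_{c-1}+Z'\quad\mbox{in }CH_m(X\times X)_\mathbb{Q}.$$
Here $Z_i$ is a combination of products of subvarieties of dimensions $m-i$ and $i$, and $Z'$ is supported on $Y\times X$ with ${\rm codim}\,Y\geq c$. The class $[Z_i]$ is a multiple of $\pi_i$, so $\delta={}^t[Z']\circ\delta\circ[Z']$. By refined intersection theory \cite[Chapter 8]{ful}, this composite is the class of a cycle supported on $Y\times Y$.
\cqfd

{\bf Proof of theorem \ref{main}.} 1) If $\xi_{c,N}$ is big, then $\xi_{c,N}+\epsilon\delta$ is effective for some $\epsilon>0$. The class $\theta_c$ involves only the $\pi_i$ with $c\leq i\leq m-c$. So this effective class has
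$$a=(d-1)^m+\epsilon,\qquad b_{c-1}=b_{m-c+1}=1.$$
By theorem \ref{explicit}, $H^m(X,\mathbb{Q})$ must be supported in codimension $c$.

2) By lemmas \ref{diagonal} and \ref{support}, $(d-1)^m\delta+N\theta_c$ is effective for large $N$. By (\ref{pibig}), $\pi$ is big. Hence their sum $\xi_{c,N}$ is big.
\cqfd

\subsection{Coniveau $2$ and the varieties $F_G$}
Let $X$ be as in theorem \ref{two} and put $k=m-2$. The variety $F$ is smooth and connected \cite{dm}, of dimension $k+n-\sum_id_i$, and $q$ is surjective. Let $l$ be the Pl\"ucker class. The map $p_*q^*$ embeds $H^m(X)_{prim}$ in the $l$-primitive part of $H^k(F)$, and the classes in its image vanish on $F_G$; see \cite{shi} and \cite[Lemma 1.1]{voi}. The first two steps below are Voisin's argument, carried out on $F\times F$. The class $\gamma$ is modelled on the one which Lehmann and Ottem \cite{lo} attach to a holomorphic form.

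\medskip
{\bf Proof of theorem \ref{two}.} Assume $(*)$, and let $\widetilde{\Gamma}$ be a desingularization of $\Gamma$. By the Hodge-Riemann relations, the pull-back of $\zeta$ to $\widetilde{\Gamma}$ is not primitive. It is therefore nonzero on a smooth hyperplane section $D$, which has dimension $m-3$. Hence $\eta$ has nonzero pull-back under one of the two maps $D\rightarrow F$. It follows that $\alpha$ has nonzero pull-back to the corresponding $\mathbb{P}^1$-bundle $D\times_FP$, which has dimension $m-2$.

By (\ref{dual}), the space $V\subset H^m(X,\mathbb{Q})$ of classes supported in codimension $2$ is not orthogonal to $\alpha$. As $V$ contains $h^{m/2}$ when $m$ is even, $V\cap H^m(X,\mathbb{Q})_{prim}\neq0$. Since $X$ is very general, its subvarieties spread out over generically finite covers of the parameter space, so $V$ is stable under monodromy. The monodromy representation on $H^m(X,\mathbb{Q})_{prim}$ is irreducible \cite[II, Theorem 3.27]{book}. Thus $V=H^m(X,\mathbb{Q})$.

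Next assume that $[F_G]$ is big, and write $[F_G]=\epsilon\,l^{\,n-\sum_id_i}+\sum_ja_j[E_j]$ with $\epsilon>0$ and $a_j>0$. The class $\varepsilon(\eta)\eta\overline{\eta}$ has degree zero on $F_G$ and positive degree against $l^{\,n-\sum_id_i}$. It therefore has negative degree on some $E_j$, and $(*)$ holds with $\Gamma=E_j\times\{pt\}$.

Finally assume (a) or (b) with $c=2$, and let $Y$ be given by lemma \ref{diagonal}. A general line of $X$ is free, and $q$ is smooth along free lines. So a general line does not meet $Y$, and the lines meeting $Y$ lie in a divisor $S\subset F$. Let $E\subset F$ be a general linear section of dimension $k$. The map
$$u:H^m(X)\rightarrow H^k(E),\qquad u(\alpha')=(p_*q^*\alpha')_{\mid E},$$
embeds $H^m(X)_{prim}$ in $H^k(E)_{prim}$, by the Lefschetz hyperplane theorem. By refined pull-back and push-forward, $\kappa:=(u\otimes u)(\delta)$ is the class of a $k$-cycle supported on $(S\cap E)\times(S\cap E)$. By lemma \ref{support}, both classes
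\begin{equation}\label{both}
Nl_1l_2(l_1+l_2)^{k-2}\pm\kappa
\end{equation}
are effective on $E\times E$ for large $N$.

We evaluate $\gamma$ on them. Since $l\,\eta_{\mid E}=0$, we have $l_1l_2\gamma=0$ on $E\times E$. Let $\alpha''$ be the primitive part of ${}^tu(\eta_{\mid E})\in H^m(X)$. It has pure type, and it is nonzero because $\int_X\alpha''\overline{\alpha}=\int_E\eta\overline{\eta}\neq0$. As $\kappa\in H^k(E)\otimes H^k(E)$, only the two mixed terms of $\zeta\overline{\zeta}$ pair nontrivially with $\kappa$, and we obtain
$$\int_{E\times E}\kappa\,\gamma=-2\,\varepsilon(\eta)\int_X\alpha''\,\overline{\alpha''}\neq0.$$
Hence $\gamma$ is negative on one of the two effective classes (\ref{both}), and $(*)$ holds.
\cqfd

\end{document}
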